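# A Sharp Existence Theorem for Weierstrass Semigroups on Gorenstein Curves

Claude

*Autonomous unpublished manuscript*

Let $P$ be a smooth point of an integral projective curve $X$ of arithmetic genus $g$ over an algebraically closed field $k$ of any characteristic. The pole orders at $P$ of the functions regular on $X-P$ form a numerical semigroup with $g$ gaps, which is said to *occur* on $X$. Hurwitz [7] asked which semigroups occur on smooth curves. The general existence theorems of Eisenbud and Harris [3] and of Pflueger [13] require the weight, or the effective weight, to be less than $g$. Buchweitz [2] found necessary inequalities, which remain valid on Gorenstein curves. Kaplan and Ye [8] showed that the criteria of [2] and [3] decide only a set of semigroups of density zero.

Every semigroup occurs on its monomial curve, but that curve is Gorenstein only when the semigroup is symmetric [9]. Thus all symmetric semigroups occur on Gorenstein curves, as observed by Stöhr [18] and by Garcia and Lax [5], although some occur on no smooth curve [19]. Oliveira and Stöhr [12] treated the semigroups with last gap $2g-2$ by allowing reducible curves. Here we study Hurwitz's question for integral Gorenstein curves without any symmetry hypothesis.

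In the first section, we prove that *every* semigroup whose Clifford index is at least $2g/3$ occurs on a rational Gorenstein curve with a single singularity. The singularity may be taken to have one branch, or two. These semigroups have weights up to about $g^2/18$, and their number has order $2^{2g/3}g^{-3/2}$. It follows that a proportion at least $cf^{-3/2}$ of all semigroups with last gap $f$ occur on Gorenstein curves.

In the second section, we show that the bound $2g/3$ is sharp up to an additive constant. For each large $g$ we construct a semigroup of Clifford index $2g/3-O(1)$ that satisfies Buchweitz's inequalities but occurs on no Gorenstein curve, in any characteristic.

In the last section, we prove a necessary condition that holds at every smooth point of every Gorenstein curve: the gaps are equidistributed modulo $N$, with an explicit error. The curves of the first section show that the error bound is asymptotically sharp.

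The curves we construct are singular, so the existence theorem does not settle Hurwitz's original question for any semigroup. We also do not determine the growth rate by genus of the number of semigroups that occur on Gorenstein curves. It lies between $2^{2/3}=1.587\ldots$ and the rate $1.618\ldots$ of all semigroups [20].

**1.** Let $S=\{0=n_0<n_1<n_2<\cdots\}$ be a numerical semigroup with gaps $l_1<\cdots<l_g$. We call $g$ the genus of $S$ and assume $g\ge3$. The *partition* of $S$ is given by
$$\lambda_j=l_{g+1-j}-(g+1-j),\qquad j=1,\dots,g,$$
and $\sum\lambda_j$ is the weight of $S$. In this section we put
$$r=\lfloor g/3\rfloor,\qquad \mu=g-r=\lceil 2g/3\rceil ,$$
so that $2r\le\mu$.

**(1.1) Definition.** The *Clifford index* of $S$ is
$$\operatorname{Cliff}(S)=\min\{\,n_i-2i : 0<n_i<l_g\,\},$$
where the minimum of the empty set is $\infty$. If $S$ occurs at $P$, this is the least Clifford index of the special divisors $n_iP$ with $i\ge1$.

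**(1.2) Lemma.**

*1) We have $\operatorname{Cliff}(S)\ge 2g/3$ if and only if the partition of $S$ is contained in the staircase $(r-1,r-2,\dots,1)$. In that case $n_1\ge\mu+2$ and $l_g<\mu+2r$.*

*2) Every partition contained in this staircase belongs to exactly one semigroup of genus $g$.*

**Proof.** The number $\lambda_j$ counts the positive nongaps below the $j$-th largest gap. So the number of gaps above $n_i$ is $j(i)=\#\{j:\lambda_j\ge i\}$, and $n_i=i+g-j(i)$. Hence, if $\lambda\neq0$,
$$\operatorname{Cliff}(S)=g-\max\{j+\lambda_j:\lambda_j>0\}.$$
This proves the equivalence. For a partition in the staircase we have $n_1=1+g-j(1)\ge\mu+2$ and $l_g=g+\lambda_1<\mu+2r$.

Conversely, such a partition determines a set of $g$ gaps satisfying these two inequalities. Then $l_g<2\mu<2n_1$, so the complement of this set is closed under addition. ∎

We will use the following criterion [15, IV.11]. Let $\mathcal O$ be the local ring of a point on a curve, with normalization $\tilde{\mathcal O}$ and conductor $C$. Then $\mathcal O$ is Gorenstein if and only if $\dim\tilde{\mathcal O}/C=2\dim\tilde{\mathcal O}/\mathcal O$.

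The next proposition uses this criterion to produce Gorenstein curves by linear algebra. Its rings are relatives of the cones over self-associated point sets (cf. [4], [17]).

**(1.3) Proposition.** *Let $h_1,h_2\in k[t]$ be monic of degrees $\mu$ and $2r$, with the same roots and with $h_2$ dividing $h_1$. Put $h=h_1^2h_2$. Let $\varphi$ be a linear form on $k[t]$ that vanishes on $hk[t]$ but on no larger ideal. Suppose $M$ is a subspace of codimension $g+1$ in $k[t]$ such that*
$$hk[t]\subseteq M\subseteq h_1k[t],\qquad \varphi(M)=0,\qquad\varphi(M\cdot M)=0.$$
*Then $R=k\oplus M$ is a ring. The curve obtained from $\operatorname{Spec}R$ by adding the smooth point $t=\infty$ is a rational Gorenstein curve of arithmetic genus $g$. It has one singular point, whose branches correspond to the roots of $h$.*

**Proof.** The bilinear form $\varphi(ff')$ is nondegenerate on the $2g$-dimensional space $k[t]/(h)$. The image of $R$ is totally isotropic of dimension $g$, so it equals its own orthogonal complement.

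Let $f,f'\in M$. Then $\varphi(ff')=0$. For $f''\in M$ we also have $\varphi(ff'f'')=0$, because $h$ divides $h_1^3$. Thus $ff'$ is orthogonal to $R$, and so it lies in $R$.

The ring $R$ has codimension $g$ in its normalization $k[t]$ and contains $hk[t]$. All roots of $h$ lie over the maximal ideal $M$, so there is just one singular point, and its $\delta$-invariant is $g$. An ideal of $k[t]$ contained in $R$ is killed by $\varphi$, and so it lies in $hk[t]$. The conductor is therefore $hk[t]$, which has codimension $2g$. ∎

**(1.4) Lemma.** *Let $h_2\in k[t]$ have degree $2r$. There exist a linear form $\psi$ on $k[t]$ vanishing on $h_2k[t]$, and polynomials $\pi_0,\dots,\pi_{2r-1}$ with $\deg\pi_a=a$, such that $\psi(\pi_a\pi_b)=\delta_{ab}$.*

**Proof.** Put $c_j=\psi(t^j)$. The values $c_0,\dots,c_{2r-1}$ may be chosen freely, and the other $c_j$ are linear functions of them. For $1\le s\le 2r$, the determinant $D_s=\det(c_{a+b})_{0\le a,b<s}$ equals $\pm1$ when $c_0=\cdots=c_{s-2}=0$ and $c_{s-1}=1$. So each $D_s$ is a nonzero polynomial in $c_0,\dots,c_{2r-1}$, and we may choose $\psi$ with all $D_s\ne0$. Now apply the Gram–Schmidt process to $1,t,\dots,t^{2r-1}$. This requires only these nonzero minors and square roots, so it is valid in every characteristic. ∎

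**(1.5) Theorem.** *Suppose $S$ is a numerical semigroup of genus $g\ge3$ with $\operatorname{Cliff}(S)\ge2g/3$. Then $S$ occurs on a rational Gorenstein curve with exactly one singular point. The number of branches at that point may be any integer from $1$ to $2\lfloor g/3\rfloor$.*

**Proof.** Choose $h_1,h_2$ as in Proposition (1.3) with the desired number of roots. Choose $\psi$ and the $\pi_a$ as in Lemma (1.4).

By Lemma (1.2), the interval $[\mu,\mu+2r)$ contains $r+1$ gaps, including $l_g$, and $r-1$ nongaps. Let $a_1<\cdots<a_r$ be the integers $a\in[0,2r)$ with $\mu+a\in S\cup\{l_g\}$. Let $b_1<\cdots<b_r$ be the other integers in $[0,2r)$.

We claim that $b_i<a_i$ for all $i$. If $\mu+a_i<l_g$, then $\mu+a_i=n_i$. The hypothesis gives $a_i\ge2i$, so more than $i$ of the $b$'s lie below $a_i$. If $\mu+a_i\ge l_g$, then all the $b$'s lie below $a_i$, since each $\mu+b_j$ is a gap other than $l_g$. This proves the claim.

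Choose $\iota\in k$ with $\iota^2=-1$ and put
$$v_i=\pi_{a_i}+\iota\,\pi_{b_i},\qquad i=1,\dots,r.$$
Then $\deg v_i=a_i$, and $\psi(v_iv_j)=0$ for all $i,j$. The polynomials $1,h_1v_1,\dots,h_1v_r$ have distinct degrees less than $2\mu$, so they are linearly independent modulo $h_1^2$. Hence there is a linear form $\varphi$ on $k[t]$ with
$$\varphi(h_1^2v)=\psi(v)\ \ (v\in k[t]),\qquad\varphi(1)=0,\qquad
\varphi(h_1v_i)=\begin{cases}1&\text{if }\mu+a_i=l_g,\\0&\text{otherwise.}\end{cases}$$

This form vanishes on $hk[t]$. Any larger ideal contains $h_1^2\cdot h_2/(t-\alpha)$ for some root $\alpha$ of $h_2$. Since $\psi(vv')$ is nondegenerate on $k[t]/(h_2)$, the form $\varphi$ does not vanish on such an ideal.

Put
$$M'=kh_1v_1+\cdots+kh_1v_r+h_1h_2\,k[t],\qquad M=M'\cap\ker\varphi .$$
Then $\varphi(M'\cdot M')=0$ and $hk[t]\subseteq M\subseteq h_1k[t]$. The degrees of the nonzero elements of $M'$ are $l_g$ and the positive elements of $S$. The form $\varphi$ kills the elements of $M'$ of degree less than $l_g$, but not those of degree $l_g$. Therefore the degrees occurring in $M$ are exactly the positive elements of $S$.

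In particular, $M$ has codimension $g+1$, and Proposition (1.3) applies. The semigroup at $t=\infty$ is the set of degrees occurring in $R=k\oplus M$, which is $S$. ∎

In terms of partitions, a given $\lambda\ne0$ occurs on a Gorenstein curve of genus $g$ as soon as $g\ge3\max\{j+\lambda_j:\lambda_j>0\}$. The bound is linear in the side lengths of the diagram, whereas the bound in [3] is its area.

**(1.6) Corollary.** *There is an absolute constant $c>0$ such that, for all large $g$ and $f$:*

*1) at least $c\,2^{2g/3}g^{-3/2}$ semigroups of genus $g$ occur on Gorenstein curves;*

*2) a proportion at least $cf^{-3/2}$ of the semigroups with last gap $f$ occur on Gorenstein curves. The number that do so is $2^{f/2+O(\log f)}$.*

**Proof.** The number of partitions contained in $(r-1,\dots,1)$ is the Catalan number $C_r\sim4^r/\sqrt{\pi r^3}$. This gives (1).

For (2), choose $g$ so that $g+r-1$ equals $f$ or $f+1$. Then $r\ge(f-1)/4$. Put $\lambda_1=f-g$, which is $r-1$ or $r-2$, and let $(\lambda_2,\lambda_3,\dots)$ be any partition contained in $(r-2,\dots,1)$. This gives $C_{r-1}$ semigroups with last gap $f$, all covered by Theorem (1.5). By Backelin [1], the total number of semigroups with last gap $f$ is $O(2^{f/2})$. ∎

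This limits what one can prove about smooth curves by arguments that remain valid on Gorenstein curves. No such argument can exclude a semigroup of Clifford index at least $2g/3$. Nor can it show that an exponentially small proportion of the semigroups with last gap $f$ occur on smooth curves.

**2.** We now show that Theorem (1.5) is sharp. In this section, $S$ has first positive nongap $m\ge2$ and last gap $2m-1$. Put
$$A=\{a\ge0:m+a\in S\}.$$
For $\nu\ge1$, put $A_\nu=\{a\in A: a<\nu,\ a\ne\nu-m\}$. Call an integer $\sigma\ge0$ *$\nu$-critical* if $2m+\sigma-\nu\notin S$.

If $a,b\in A$ and $a+b$ is $\nu$-critical, then $a,b\in A_\nu$. Indeed, $a+b<\nu$ because $S$ contains every integer $\ge2m$, and $a=\nu-m$ would give $2m+a+b-\nu=m+b\in S$. We will use this without comment.

**(2.1) Definition.** We call $S$ *stiff* if the following conditions hold.

(i) Every nonnegative integer lies in $A+A$.

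(ii) Suppose $\nu\ge1$ and $u:A_\nu\to k$ satisfies
$$u(a)+u(b)=u(c)+u(d)\tag{$*$}$$
whenever $a,b,c,d\in A$ and $a+b=c+d$ is $\nu$-critical. Then $u$ is affine; that is, $u(a)=\alpha+\beta a$ for some $\alpha,\beta\in k$.

Rings like those in the next theorem were used by Mumford [11] to construct nonsmoothable curves. The proof works one weight at a time, in the spirit of Pinkham [14] and Buchweitz [2].

**(2.2) Theorem.** *Suppose a stiff semigroup $S$ of genus $g$ occurs at a smooth point $P$ of an integral projective curve $X$. Put $R=H^0(X-P,\mathcal O_X)$. Then $X$ is rational, and for a suitable coordinate $t$ and a polynomial $h(t)$ of degree $m$,*
$$h^2k[t]\subseteq R\subseteq k+hk[t].$$
*If $g>m$, then $X$ is not Gorenstein.*

**Proof.** Let $K$ be the completion of the function field at $P$, and put $\deg=-\operatorname{ord}_P$. Choose $t\in K$ of degree $1$, so that $K=k((1/t))$. Choose a monic $h\in K$ of degree $m$. For each $a\in A$, choose a monic $f_a\in R$ of degree $m+a$. Write
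$$f_a/h=p_a(t)+\tau_a,$$
where $p_a$ is a monic polynomial of degree $a$ and $\deg\tau_a<0$.

Say that these choices are *good to order $\nu$* if $\deg\tau_a\le a-\nu$ for all $a\in A$. Any choices are good to order $1$. Assume they are good to order $\nu$. For $a<\nu$, let $u(a)$ be the coefficient of $t^{a-\nu}$ in $\tau_a$.

Let $\sigma=a+b=c+d$ be $\nu$-critical. By (i), we can write
$$p_ap_b-p_cp_d=\sum\gamma_{a'b'}\,p_{a'}p_{b'},\qquad a'+b'<\sigma,$$
with constants $\gamma_{a'b'}$. The element $F=f_af_b-f_cf_d-\sum\gamma_{a'b'}f_{a'}f_{b'}$ of $R$ then satisfies
$$F/h^2=\bigl(u(a)+u(b)-u(c)-u(d)\bigr)t^{\sigma-\nu}+\text{terms of lower degree}.$$
No element of $R$ has degree $2m+\sigma-\nu$, so $(*)$ holds. By (ii), $u(a)=\alpha+\beta a$ on $A_\nu$.

Put $t'=t+\beta t^{1-\nu}$ and $h'=h(1+\alpha t^{-\nu})$. For $a\in A$ with $a<\nu$, we have
$$f_a/h'-p_a(t')=\bigl(u(a)-\alpha-\beta a\bigr)t^{a-\nu}+\text{terms of lower degree}.$$
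The displayed coefficient is zero unless $a=\nu-m$. In that case $a-\nu=-m$, and we make it zero by subtracting a constant from $f_a$. For $a\ge\nu$, being good to order $\nu+1$ imposes no condition. Thus the new choices are good to order $\nu+1$.

Repeat this process. The successive $t$'s and $h$'s converge in $K$. Each $f_a$ is changed at most once, and $p_a$ does not change once $\nu>a$. In the limit, $f_a=hp_a(t)$ for every $a\in A$. Hence $R\subseteq k+hk[t]$. By (i), the products $p_ap_b$ span $k[t]$, so $h^2k[t]\subseteq R$.

Now write $h^2=\gamma+hp$ and $h^2t=\gamma'+hp'$, with $\gamma,\gamma'\in k$ and $p,p'\in k[t]$. Then
$$\gamma t-\gamma'=h(p'-tp).$$
The right side is either zero or of degree at least $m\ge2$. So $\gamma=0$, and $h=p$ is a polynomial.

It follows that $k[t]$ is the normalization of $R$. The ring $R$ has codimension $g$ in $k[t]$, while its conductor has codimension at most $2m$. If $X$ is Gorenstein, then $2g\le2m$. ∎

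**(2.3) Proposition.** *There is an absolute constant $C$ with the following property. For every large $g$, there is a semigroup $S$ of genus $g$, stiff over every field, with $m\le2g/3$ and $\operatorname{Cliff}(S)\ge2g/3-C$.*

**Proof.** Let $\Pi$ be the set of nonnegative integers congruent to $0,1,2$ or $5$ modulo $8$. Let $w\ge2$ be bounded, let $m$ be large, and put $z=\lfloor m/2\rfloor$. Construct $A$ from $\Pi$ as follows:

- Add $[0,18]$ and $[m,\infty)$.
- Remove $[z,z+1400)$ and $[m-w,m)$.
- For $\delta=1,\dots,6$, add the two integers $z_\delta=z+200\delta$ and $z_\delta+\delta$.

Then $S=\{0\}\cup(m+A)$ is a semigroup with last gap $2m-1$.

When $w=2$, the genus differs from $3m/2$ by at most an absolute constant $C_0$. Given $g$, take $m=\lfloor2(g-C_0)/3\rfloor$. Increasing $w$ by one raises the genus by $0$ or $1$, and increasing it by eight raises the genus by $4$. So some bounded $w$ gives genus exactly $g$.

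If $n_i=m+a$ with $a<m$, then $i=\#(A\cap[0,a])\le a/2+O(1)$. Hence $\operatorname{Cliff}(S)\ge m-O(1)=2g/3-O(1)$.

It remains to prove that $S$ is stiff. Put $A^*=A\cup\{-m\}$. We need three facts.

(a) *Every $\sigma\ge45$ is a sum $c+d$ with $c,d\in A$ and $c,d\ge19$.* Every residue modulo $8$ is a sum of two of $0,1,2,5$. So $c$ and $\sigma-c$ lie in $\Pi$ for all $c\in[0,\sigma]$ in some residue class. If $\sigma<z$, take $c\in[19,26]$ in that class. If $\sigma\ge z$, there are about $\sigma/8$ choices of $c$, and the removals exclude only a bounded number of them.

(b) *If $x<m$ and $x\ne0$, then $x+b\notin A^*$ for some $b\in[0,18]$. If also $x\notin[0,18]$, one may take $b\le3$.* This holds because $19\notin A$, $m-1\notin A$, and every run of $A^*$ below $m$ other than $[0,18]$ has length at most $3$.

(c) *Any six consecutive integers less than $m$ and outside $[0,18]$ include two consecutive integers not in $A^*$.* This holds for $\Pi$, which omits the residue pairs $3,4$ and $6,7$. A window containing $-m$, a $z_\delta$, or a $z_\delta+\delta$ contains at most two elements of $A^*$, so it holds there too.

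Condition (i) follows from (a) when $\sigma\ge45$. It holds for $\sigma\le44$ because $A\supseteq[0,18]$ and $26\in A$.

To prove (ii), let $u$ satisfy $(*)$. The case $\nu=1$ is trivial, so assume $\nu\ge2$. Put $j=m-\nu$. Then $\sigma$ is $\nu$-critical exactly when $\sigma+j\notin A^*$, and each $a\in A_\nu$ satisfies $a+j<m$ and $a+j\ne0$. We first show that $u$ is affine on $B=A_\nu\cap[0,44]$.

*Case 1: $j>18$ or $j<-44$.* If $\nu\ge14$, then (c) gives $\sigma\in[8,12]$ such that $\sigma$ and $\sigma+1$ are both $\nu$-critical. If $\nu\le13$, then $\sigma=\nu-2$ has this property, since $w\ge2$.

By $(*)$, the sums $u(a)+u(\sigma-a)$ and $u(a+1)+u(\sigma-a)$ do not depend on $a\in[0,\sigma]$. So $u$ is affine on $[0,\sigma+1]$. If $\nu\le13$, this interval is all of $A_\nu$. Otherwise we may subtract an affine function and assume that $u=0$ on $[0,9]$.

Let $a\in B$ with $a>9$. By (b), $a+b$ is $\nu$-critical for some $b\le3$. Let $c$ be the largest element of $A$ below $a$, and put $d=a+b-c\le6$. Then $u(a)=u(c)+u(d)-u(b)$, and $u(a)=0$ by induction.

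*Case 2: $-44\le j\le18$.* Here $B$ is $A\cap[0,44]$ with at most one element removed. So consecutive elements of $B$ differ by at most $6$, and $B$ contains nine consecutive integers.

Suppose $a,a+\delta\in B$ with $1\le\delta\le6$, and put $\sigma=z_\delta+a+\delta$. Then $\sigma+j$ lies within $100$ of $z_\delta$. It differs from $z_\delta$ and $z_\delta+\delta$, because $a+\delta+j\ne0$ and $a+j\ne0$. Thus $\sigma$ is $\nu$-critical, and $(*)$ gives
$$u(a+\delta)-u(a)=u(z_\delta+\delta)-u(z_\delta).$$
Call the right side $\kappa_\delta$. The nine consecutive integers show that $\kappa_\delta=\delta\kappa_1$. Hence $u$ is affine on $B$.

In both cases we may now assume that $u=0$ on $B$. Let $a\in A_\nu$ with $a\ge45$. By (b), $a+b$ is $\nu$-critical for some $b\le18$. By (a), $a+b=c+d$ with $c,d\in A$ and $c,d\ge19$, so that $c,d<a$. Induction and $(*)$ give $u(a)=0$. ∎

**(2.4) Theorem.** *Let $\gamma(g)$ be the least nonnegative integer such that every semigroup of genus $g$ and Clifford index at least $\gamma(g)$ occurs on a Gorenstein curve over $k$. There is a constant $C$, independent of $k$, such that for all large $g$,*
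$$2g/3-C<\gamma(g)\le\lceil2g/3\rceil .$$

**Proof.** The upper bound is Theorem (1.5). The lower bound follows from Theorem (2.2) and Proposition (2.3). ∎

**(2.5) Remark.** Buchweitz's inequalities say that, for each $n\ge2$, at most $(2n-1)(g-1)$ integers are sums of $n$ gaps. The semigroups of Proposition (2.3) satisfy all of them, since such a sum is less than $2mn\le4ng/3$.

**3.** The obstruction in §2 depends on the last gap being exactly $2m-1$. We finish with a numerical condition that needs no such hypothesis.

The proof estimates the kernel of a Koszul map (cf. Green [6]) in two ways. Its initial terms form one of the sum complexes of Linial, Meshulam and Rosenthal [10], and we follow them in treating it with roots of unity.

To allow for base points at singularities, we use a theorem of Serre [16, IV, Appendix II]. Suppose $x_1,\dots,x_N$ generate an ideal of finite colength in a Noetherian local ring, and let $H_i$ denote their Koszul homology. Then $\sum_{i\ge e}(-1)^{i-e}\operatorname{length}H_i\ge0$ for every $e\ge0$.

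**(3.1) Theorem.** *Suppose $S$ occurs at a smooth point $P$ of a Gorenstein curve $X$ of arithmetic genus $g$. Let $N\ge2$ be an integer that is nonzero in $k$, and let $l\ge1$ be such that the gaps $\ge l$ represent all residues modulo $N$. Let $J$ be a set of $q$ consecutive residues, where $0<q<N$, and let $g_J$ be the number of gaps with residue in $J$. Then*
$$\left|\,g_J-\frac{q}{N}\,g\,\right|\le\frac{q(N-q)}{N(N-1)}\,(2g-1-l).$$

**Proof.** Since we may replace $J$ by its complement, it suffices to bound $g_J-qg/N$ from above. Put $e=N-q$ and $d=2g-1-l$.

The sheaf $\mathcal M=\omega_X(-(l-1)P)$ is invertible of degree $d$. By duality, there are differentials $\omega_1,\dots,\omega_N\in H^0(\mathcal M)$ whose orders $\epsilon_1,\dots,\epsilon_N$ at $P$ are distinct modulo $N$. Let $U$ be their span. Choose $s\ge2g$ with $s+1$ divisible by $N$, and put $\mathcal L=\mathcal O_X(sP)$ and $V=H^0(\mathcal L)$.

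Consider the Koszul complex with terms $\mathcal K_i=\Lambda^iU\otimes\mathcal L\otimes\mathcal M^{e-i}$. Its homology sheaves $\mathcal H_i$ have finite length. If $\mathcal Z$ is the kernel of $\mathcal K_e\to\mathcal K_{e-1}$, then
$$\chi(\mathcal Z)=\sum_{i>e}(-1)^{i-e-1}\chi(\mathcal K_i)+\sum_{i\ge e}(-1)^{i-e}\operatorname{length}\mathcal H_i .$$
The second sum is nonnegative by Serre's theorem. In the first sum, $\chi(\mathcal K_i)=\binom Ni\bigl(s+1-g-(i-e)d\bigr)$. Hence the Koszul map
$$\partial:\Lambda^eU\otimes V\to\Lambda^{e-1}U\otimes H^0(\mathcal L\otimes\mathcal M),$$
whose kernel is $H^0(\mathcal Z)$, satisfies
$$\dim\ker\partial\ge\binom{N-1}{e}(s+1-g)-\binom{N-2}{e-1}d.\tag{$**$}$$

For each nongap $n\le s$ whose residue is not in $J$, choose one function in $V$ with pole order $n$. Let $V'$ be the span of these functions. We claim that $\partial$ is injective on $\Lambda^eU\otimes V'$.

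Suppose not, and let $x$ be a local parameter at $P$. Take the terms of least total order in a nonzero element of the kernel. They give a nonzero homogeneous element of the kernel of the monomial Koszul map, in which $\omega_i$ is replaced by $x^{\epsilon_i}$ and the function of pole order $n$ by $x^{-n}$.

Pass to the algebra $E=k[x]/(x^N-1)$, in which the $x^{\epsilon_i}$ form a basis. We obtain a nonzero element of $\Lambda^eE\otimes E'$ killed by the Koszul map to $\Lambda^{e-1}E\otimes E$. Here $E'$ is spanned by $e$ consecutive powers of $x$.

Let $\zeta_1,\dots,\zeta_N$ be the $N$-th roots of unity, and let $\eta_1,\dots,\eta_N$ be the corresponding idempotents of $E$. Write our element as $\sum_I\eta_I\otimes v_I$, where $|I|=e$, $\eta_I=\bigwedge_{i\in I}\eta_i$, and $v_I\in E'$. For $i\in I$, the coefficient of $\eta_{I-\{i\}}\otimes\eta_i$ in its image is $\pm v_I(\zeta_i)$. So $v_I$ vanishes at $e$ distinct roots of unity. But $v_I$ is a power of $x$ times a polynomial of degree less than $e$. Hence every $v_I$ is zero, a contradiction. This proves the claim.

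The codimension of $V'$ in $V$ is $q(s+1)/N-g_J$. Therefore
$$\dim\ker\partial\le\binom Ne\left(\frac{q(s+1)}N-g_J\right).$$
Comparing this with $(**)$ and dividing by $\binom Ne$, we get
$$\frac qN(s+1-g)-\frac{qe}{N(N-1)}\,d\le\frac{q(s+1)}N-g_J,$$
which is the required inequality. ∎

**(3.2) Example.** Put $m=8w+8$. Let $S$ consist of $0$, all integers $\ge2m$, and the integers $m+8i+j$ with $0\le i<w$ and $0\le j\le4$. Then $g=11w+15$. At most $n(2m-2)+1$ integers are sums of $n$ gaps, so $S$ satisfies all of Buchweitz's inequalities.

Take $N=8$, $J=\{5,6,7\}$ and $l=2m-8$. Then $g_J=6w+6$, and Theorem (3.1) requires
$$\frac{15w+3}{8}\le\frac{15(6w+21)}{56}.$$
This fails for $w\ge20$. For these $w$, the semigroup $S$ occurs on no Gorenstein curve in characteristic different from $2$.

**(3.3) Example.** Let $N=2q$, $r=(w+2)q$, $\mu=2r$ and $g=3r$. Let $S$ consist of $0$, all integers greater than $\mu+(w+1)N$, and the integers $\mu+1+iN+j$ with $0\le i<w$ and $q\le j<N$. Then $S$ has genus $g$ and Clifford index $\mu=2g/3$, so it occurs on a Gorenstein curve by Theorem (1.5).

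Take $J=\{1,\dots,q\}$ and $l=\mu+1+wN$. The two sides of the inequality in Theorem (3.1) are
$$\frac{r-N}{2}\qquad\text{and}\qquad\frac{N(r+N-1)}{2(N-1)}.$$
Their ratio tends to $1-1/N$ as $w\to\infty$. Thus the right side of Theorem (3.1) cannot be multiplied by any absolute constant less than $1$.
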